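\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\renewcommand{\i}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bs}[1]{{\boldsymbol{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Stable angles and retardation in a dielectric wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the van der Waals pressure on the face of a dielectric wedge resting on a substrate, for any opening angle and any three permittivities. First, the non-retarded pressure contains a finite contribution missing from the existing Lifshitz theory. Second, no angle is stable if the same medium has the intermediate permittivity at all frequencies. When the dielectric spectra cross, however, stable angles can occur, even for a liquid in air. Third, the leading retardation correction is found in closed form, although the Maxwell equations do not separate. It is fixed by momentum conservation and has the structure of Young's equation.
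\end{abstract}

\maketitle

A film of medium 3 between half-spaces 1 and 2 carries a disjoining pressure, which for thicknesses $\ell$ well below the absorption wavelength $\lambda_e$ is \cite{Lifshitz,DLP}
\begin{equation}\label{film}
\Pi=-\frac{A_{\rm H}}{6\pi\ell^3},\qquad
A_{\rm H}=\frac{3T}{4}\sum_n\Li_3(\Delta_{13}\Delta_{23}).
\end{equation}
Here $\Delta_{ij}=(\e_i-\e_j)/(\e_i+\e_j)$, $\Li_s(x)=\sum_{k\ge1}x^k/k^s$, and $\hbar=c=k_{\rm B}=1$. The permittivities are taken at imaginary frequencies $\i\zeta$ with $\zeta=\zeta_n=2\pi|n|T$, and $n$ runs over all integers. At a contact line or a crack tip the film ends in a wedge. In cylindrical coordinates $(r,\varphi,y)$, medium 3 then fills $0<\varphi<\theta$, medium 2 fills $\theta<\varphi<\pi$, and the substrate 1 fills $\pi<\varphi<2\pi$. The counterpart of $\Pi$ is the normal pressure $P_\perp$ on the face $\varphi=\theta$, counted positive when it opens the wedge. For a long time it was known only from pairwise summation \cite{Miller,Hocking,Snoeijer}. Krechetnikov and Zelnikov \cite{KZ} went beyond additivity. They constructed the electrostatic Green's function and the stresses, gave an integral for $P_\perp$, and inferred from its limits and from examples that the wedge is always unstable.

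Retardation is harder to include, because the Maxwell equations do not separate when the sectors have different speeds of light. Exact results exist for perfect conductors \cite{Deutsch,Brevik} and for media with a common speed of light \cite{Ellingsen}, while the Casimir--Polder potential of a dielectric wedge has been computed by a numerical scattering expansion \cite{Emig}. We show that, at arbitrary contrast and any fixed $0<\theta<\pi$, the retarded pressure has the short-distance expansion
\begin{subequations}\label{main}
\begin{align}
P_\perp&=-\frac{A(\theta)}{6\pi\ell^3}
+\frac{C_{13}-C_{12}+C_{23}\cos\theta}{\ell}+o(\ell^{-1}),\\
C_{ij}&=\frac{T}{16\pi}\sum_n\zeta_n^2\,\Gamma_{ij},\qquad
\Gamma_{ij}=\frac{(\e_i-\e_j)^2}{\e_i+\e_j},
\end{align}
\end{subequations}
where $\ell=r\sin\theta$ is the height above the substrate. The function $A(\theta)$, given by \eqref{I} and \eqref{A} below, differs from the result of \cite{KZ}, and the difference changes the conclusion about stability. Throughout, the interfaces are sharp and the media are local and non-magnetic. Each $\e_j(\i\zeta)\ge1$ is bounded and non-increasing, with $\e_j-1=O(\zeta^{-2})$ at high frequency.

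The stress is $T\sum_n\sigma$, where at a single frequency \cite{DLP}
\begin{subequations}\label{stress}
\begin{gather}
\sigma=\Theta-\tfrac12\,\bs{1}\,\tr\Theta,\qquad
\Theta=\mathrm{sym}\,(\e\,\G^E+\G^H),\\
\G^E=-\zeta^2L^{-1},\qquad \G^H=\nabla\times L^{-1}\nabla\times,
\end{gather}
\end{subequations}
and $L=\nabla\times\nabla\times{}+\e\zeta^2$. The kernels $\G^{E,H}(\bs r,\bs r')$ are the fields of electric and magnetic dipoles. As in \cite{DLP,KZ}, electrostriction is absorbed in the hydrostatic pressure. We separate the two points along the edge, $\bs r'=\bs r+\delta\,\hat{\bs y}$, which is a neutral direction in the sense of \cite{Estrada}. This shift is a symmetry, so $\sigma$ is a Maxwell tensor bilinear in two source-free solutions. The Maxwell equations therefore give $\nabla\cdot\sigma=0$ in each sector. Continuity of $\bs E_\parallel$, $\e E_\perp$ and $\bs H$ makes the tangential traction continuous across each interface. For $\delta>0$ all components are finite up to the interfaces, away from the edge.

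From $\sigma$ in each medium we subtract its bulk value. That value is constant and isotropic in the plane transverse to $y$, so both properties survive. For a single plane interface the subtracted traction on parallel planes is independent of the distance, by conservation, and decays at infinity. Hence it vanishes. The jump of the normal stress across the face may thus be computed from $\overline\G=\G^E-\G^E_{\rm pl}$, where ``pl'' refers to the infinite plane 2--3 interface containing the face. The magnetic stress is continuous, and we obtain $P_\perp=T\sum_n\widehat P$ with
\begin{equation}\label{jump}
\widehat P=\frac{\e_3-\e_2}{2}\Big[\overline\G_{rr}+\overline\G_{yy}
+\frac{\e\,\e'}{\e_2\e_3}\,\overline\G_{\varphi\varphi}\Big]_{\varphi=\varphi'=\theta}.
\end{equation}
The components are orthonormal and $\e'=\e(\bs r')$. The kernel $\overline\G$ has no source near the face, so we can set $\delta=0$ in \eqref{jump}.

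In the non-retarded limit $\G^E=-\nabla\nabla'G$, where $-\nabla\cdot\e\nabla G=\delta(\bs r-\bs r')$. We use the Kontorovich--Lebedev representation of \cite{KZ} and integrate over the wavenumber along $y$ \cite{GR}, which gives
\begin{equation}\label{KL}
G=\int_0^\infty\frac{\nu\tanh\pi\nu\,\d\nu}{2\pi\sqrt{rr'}}\,
P_{\i\nu-1/2}(1+X)\,g(\varphi,\varphi').
\end{equation}
Here $X=[(r-r')^2+(y-y')^2]/2rr'$, and $g$ is the periodic Green's function of $-\partial_\varphi\e\partial_\varphi+\e\nu^2$. The Legendre function equals $1-\frac12(\nu^2+\frac14)X+O(X^2)$. Hence, at coincident points, $\partial_r\partial_{r'}+\partial_y\partial_{y'}$ turns $(rr')^{-1/2}P_{\i\nu-1/2}$ into $(\nu^2+\frac12)/r^3$. With $h=\e\e'\partial_\varphi\partial_{\varphi'}g/\e_2\e_3$, the non-retarded value of \eqref{jump} is
\begin{multline}\label{P0}
\widehat P_0=-\frac{\e_3-\e_2}{4\pi r^3}\int_0^\infty\d\nu\,\nu\tanh\pi\nu\\
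\times\big[(\nu^2+\tfrac12)(g-g_{\rm pl})+h-h_{\rm pl}\big].
\end{multline}

For a solution $f$ of the angular equation, the vector $(f,\e\partial_\varphi f/\nu)$ is carried across a sector of opening $\phi_j$ by
\[
M_j=\begin{pmatrix}\cosh\nu\phi_j&\e_j^{-1}\sinh\nu\phi_j\\
\e_j\sinh\nu\phi_j&\cosh\nu\phi_j\end{pmatrix}.
\]
A full turn starting from the face is $M=M_3M_1M_2$. At the source this vector jumps by $(0,-1/\nu)$ for $f=g$, and by $(1,0)$ for $f=\e'\partial_{\varphi'}g$. Inverting $1-M$, we find on the face
\[
g=\frac{M_{12}}{\nu(\tr M-2)},\qquad
h=-\frac{\nu M_{21}}{\e_2\e_3(\tr M-2)}.
\]
We introduce the contrasts $p=\Delta_{13}$, $q=\Delta_{12}$, $d=\Delta_{32}$ and the products $a=-pd$, $b=qd$. They satisfy
\begin{equation}\label{identity}
q=\frac{p+d}{1+pd},\qquad a+b-ab=d^2.
\end{equation}
The angle enters through
\begin{align*}
u&=\frac{\sinh^2\nu(\pi-\theta)}{\sinh^2\pi\nu},&
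v&=\frac{\sinh^2\nu\theta}{\sinh^2\pi\nu},\\
U&=\frac{\sinh2\nu(\pi-\theta)}{\sinh2\pi\nu},&
V&=\frac{\sinh2\nu\theta}{\sinh2\pi\nu},
\end{align*}
and the combinations $W=1-au-bv$ and $Y=pU+qV$. Since $u+v\le1$, we have $W\ge1-|d|>0$. With $N=(\e_1+\e_2)(\e_1+\e_3)/4\e_1\e_2\e_3$, multiplication of the matrices yields
\begin{align*}
M_{12}&=N(1-Y)\sinh2\pi\nu,\\
M_{21}&=N\e_2\e_3(1+Y)\sinh2\pi\nu,\\
\tr M-2&=2N(\e_2+\e_3)\,W\sinh^2\pi\nu .
\end{align*}
For the plane, $g_{\rm pl}=\coth(\pi\nu)/\nu(\e_2+\e_3)$ and $h_{\rm pl}=-\nu^2g_{\rm pl}$. Thus $g=g_{\rm pl}(1-Y)/W$ and $h=h_{\rm pl}(1+Y)/W$. Substitution in \eqref{P0} gives $\widehat P_0=I/8\pi r^3$, where
\begin{equation}\label{I}
I(\theta)=\int_0^\infty\frac{(4\nu^2+1)(bV-aU)-d\,(au+bv)}{1-au-bv}\,\d\nu .
\end{equation}
The Hamaker function in \eqref{main} is therefore
\begin{equation}\label{A}
A(\theta)=-\frac{3T}{4}\sin^3\theta\sum_nI(\theta).
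\end{equation}

The pressure of \cite{KZ} is what remains of \eqref{I} when the numerator is reduced to $4\nu^2(bV-aU)$. This amounts to dropping the $\frac12$ in \eqref{P0}. That term is present in the normal stress of \cite{KZ}, Eq.~(14a) there, but its jump across the face is absent from the pressure. Two limits show that it must be kept. Both follow from $\int_0^\infty U\,\d\nu=\frac14\cot\frac\theta2$, which on applying $\partial_\theta^2+1$ gives, for $0<\theta<2\pi$,
\begin{equation}\label{J}
J(\theta)\equiv\int_0^\infty(4\nu^2+1)U\,\d\nu
=\frac18\Big(\cot^3\frac\theta2+3\cot\frac\theta2\Big).
\end{equation}
Equivalently, $4J\sin^3\theta=2+3\cos\theta-\cos^3\theta$. When all contrasts are weak, $I=bJ(\pi-\theta)-aJ(\theta)$, which is the pairwise result \cite{Miller,Hocking}. When only $d$ is small, the face merely probes the field reflected by the substrate. The method of images then requires $\widehat P_0=pd/8\pi\ell^3$ at every inclination, and \eqref{I} complies because $J(\theta)+J(\pi-\theta)=\sin^{-3}\theta$. The reduced integral has an extra factor $(1+\cos^2\theta)/2$ in this limit, and so gives half of the pressure at a right angle.

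We turn to equilibrium under the non-retarded pressure. As in \cite{KZ}, the face is kept plane, and an angle is called stable if $P_\perp$ passes through zero there from positive to negative values. \emph{If one and the same medium has its permittivity between those of the other two at all Matsubara frequencies, no angle is stable.} Equal permittivities are allowed, and frequencies with $d=0$ do not contribute. For the proof, write the numerator in \eqref{I} as
\[
b\,[(4\nu^2+1)V-dv]-a\,[(4\nu^2+1)U+du].
\]
Both brackets are positive, since $v/V=\tanh\nu\theta/\tanh\pi\nu<1$ and likewise $u<U$. If medium 3 is intermediate, then $a\le0\le b$ and the wedge opens at all angles. If medium 2 is intermediate, then $b\le0\le a$ and it closes at all angles.

If the substrate is intermediate, then $a,b\ge0$, and we show that $I$ is strictly increasing. Let a prime now denote $\partial_\theta$, and put $w=(4\nu^2+1)\tanh(\pi\nu)/2\nu$. Then $wW'=(4\nu^2+1)(aU-bV)$, so that
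\begin{subequations}
\begin{align}
I&=-\int_0^\infty\big[w\,(\ln W)'+d\,(W^{-1}-1)\big]\,\d\nu,\label{Iw}\\
I'&=\int_0^\infty\frac{w\,(W'^2-WW'')+d\,W'}{W^2}\,\d\nu.\label{Iprime}
\end{align}
\end{subequations}
For $a,b\ge0$ we can write $W=K-\Lambda\cosh\xi$ with $\xi=2\nu\theta-\xi_0(\nu)$, where, for $S=\sinh\pi\nu$,
\[
K=1+\frac{a+b}{2S^2},\qquad
\Lambda=\frac{\sqrt{(a+b)^2+4abS^2}}{2S^2}.
\]
By \eqref{identity}, $K^2-\Lambda^2=1+d^2/S^2\ge d^2\coth^2\pi\nu$. It follows that
\begin{align*}
W'^2-WW''&=4\nu^2\Lambda\,(K\cosh\xi-\Lambda)\\
&=4\nu^2\Lambda\sqrt{(K^2-\Lambda^2)\sinh^2\xi+W^2}\\
&>2\nu\coth(\pi\nu)\,|d\,W'| .
\end{align*}
Since $2\nu w\coth\pi\nu\ge1$, the integrand of \eqref{Iprime} is positive. The Matsubara sum is then increasing too, so it has at most one zero, which is unstable.

The hypothesis on the spectra cannot be dropped. To see this, we expand \eqref{I} at small angles. The functions $u-e^{-2\nu\theta}$, $U-e^{-2\nu\theta}$, $v$ and $V$ vanish at $\theta=0$, and for $\theta\le\pi/4$ their $\theta$-derivatives are $O(e^{-\nu})$. Discarding them changes $I$ by $O(\theta)$ and $I'$ by $O(1)$. The constants are proportional to $|a|+|b|$ and hence summable over $n$. What remains is
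\[
-\int_0^\infty\frac{(4\nu^2+1+d)\,a}{e^{2\nu\theta}-a}\,\d\nu
=-\frac{\Li_3(a)}{\theta^3}-\frac{(1+d)\Li_1(a)}{2\theta}.
\]
This gives an expansion that may be differentiated once,
\begin{subequations}\label{small}
\begin{align}
A(\theta)&=A_{\rm H}+B\theta^2+O(\theta^4),\\
B&=\frac{3T}{8}\sum_n\big[(1+d)\Li_1(a)-\Li_3(a)\big].
\end{align}
\end{subequations}
The first term recovers \eqref{film}. The second is a slope correction of the kind studied in derivative expansions of the Casimir energy \cite{Fosco,Bimonte}.

Now let medium 2 be air, $\e_2=1$. Suppose that the spectra of the liquid and the solid cross once, with $\e_3>\e_1$ below a frequency $\zeta_*$ and $\e_3<\e_1$ above it. Then $a$ has the sign of $\zeta_*-\zeta$. Since $d$ does not increase with frequency, $(d-d_*)\Li_3(a)\ge0$ for $d_*=d(\zeta_*)$. Moreover, $\Li_1(a)-\Li_3(a)=\sum_{k\ge2}(k^{-1}-k^{-3})a^k$ is positive for $0<|a|<1$, because its coefficients are positive and decreasing. Therefore
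\begin{multline}\label{Bpos}
2B-d_*A_{\rm H}=\frac{3T}{4}\sum_n\big\{(1+d)[\Li_1(a)-\Li_3(a)]\\
+(d-d_*)\Li_3(a)\big\}>0 .
\end{multline}
In particular, $B>0$ whenever $A_{\rm H}=0$. By \eqref{small}, \emph{when the Hamaker constant of such a pair passes through zero to negative values, a stable angle appears at}
\begin{equation}\label{stable}
\theta_*^2=-A_{\rm H}/B+O(A_{\rm H}^2).
\end{equation}
Indeed, $A'(\theta_*)=2B\theta_*+O(\theta_*^3)>0$, so a narrower wedge opens and a slightly wider one closes.

The simplest causal spectra realize this situation at any temperature. Take $\e_j=1+\chi_j/(1+\zeta^2/\omega_j^2)$ for $j=1,3$, with $\omega_1>\omega_3$. The required crossing occurs for $\chi_3\omega_3^2/\omega_1^2<\chi_1<\chi_3$. At the lower end of this interval $a>0$ for all $n$. At the upper end $a<0$ for $n\ne0$ and $a=0$ for $n=0$. Hence $A_{\rm H}$, which decreases strictly with $\chi_1$, changes sign inside the interval, and \eqref{stable} holds just beyond that point. The zero is simple, so it survives small changes of the spectra. The mechanism is invisible to pairwise summation, for which $B=0$, and to the reduced integral of \cite{KZ}, for which $B=-A_{\rm H}/2$. Crossing spectra are known to stabilize films of finite thickness \cite{Elbaum}, but that effect needs retardation. Here the pressure vanishes at all non-retarded distances at once.

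Stable angles need not be small. Consider two fluids of weak mutual contrast $d$ on an arbitrary substrate. By \eqref{identity}, $1-W=-pd\,(u-v)+d^2(1-p^2)v+O(d^3)$, where $u-v=\sinh\nu(\pi-2\theta)/\sinh\pi\nu$. The integrals over $\nu$ of $wv'$, $w(u-v)(u-v)'$ and $u-v$ are $J(\pi-\theta)$, $-J(2\theta)$ and $\frac12\cot\theta$, respectively. Expanding \eqref{Iw}, we get
\begin{multline*}
I=\frac{pd}{\sin^3\theta}+d^2\Big[(1-p^2)J(\pi-\theta)\\
-p^2J(2\theta)+\frac p2\cot\theta\Big]+O(d^3).
\end{multline*}
Consequently, uniformly in $|p|\le1$,
\begin{subequations}\label{Q}
\begin{gather}
(I\sin^3\theta)'=d^2\,Q\sin\theta+O(d^3),\\
Q=p-\tfrac38p^2+\tfrac34(1-2p)\sin^2\theta .
\end{gather}
\end{subequations}
At an equilibrium, $P_\perp'$ has the sign of $\sum_n(I\sin^3\theta)'$. The function $Q$ is concave in $p$. It equals $\frac58-\frac34\sin^2\theta$ at $p=1$ and $\frac94\sin^2\theta-\frac{11}8$ at $p=-1$. It is thus positive for all $|p|\le1$ exactly when
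\begin{equation}\label{window}
\tfrac{11}{18}<\sin^2\theta<\tfrac56 ,
\end{equation}
that is, from about $51^\circ$ to $66^\circ$ and at the supplementary angles. \emph{An angle inside these windows is never stable once $\max_n|d|$ is small enough. Every angle outside their closure is stable for suitable media with arbitrarily small $d$.}

The first statement follows from \eqref{Q}. For the second, choose $0<|p_0|<1$ with $Q(p_0)<0$ at the given angle. Set $\e_2=\bar\e+\tau f_2$ and $\e_3=\bar\e+\tau\mu f_3$, where $f_j=1/(1+\zeta^2/\omega_j^2)$ and $\omega_2\ne\omega_3$. Let one of $\e_1,\bar\e$ equal $1$ and the other $1+\chi/(1+\zeta^2/\omega^2)$, so that $p=p_0$ at $\zeta=\tau=0$. As $\tau\to0$, $d/\tau$ tends to $d_1=(\mu f_3-f_2)/2\bar\e$, and the equilibrium condition becomes $\sum_np\,d_1=0$. This linear equation has a simple root $\mu>0$, which persists for small $\tau$ by the implicit function theorem. For $\omega\to\infty$ we have $p\to p_0$ at each $n$, so $\sum_nd_1^2Q<0$ for large $\omega$ by dominated convergence. The equilibrium is then stable for all small $\tau>0$.

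We now restore retardation. The first step is to show that, at fixed permittivities,
\begin{equation}\label{low}
\G^{E,H}=\G^{E,H}_0+\zeta^2\G^{E,H}_2+o(\zeta^2).
\end{equation}
This needs proof, because dipole fields decay more slowly in a wedge than in free space. Let $\bs f$ be a square-integrable polarization of bounded support, $\bs E_0$ its electrostatic field, and $\bs D=\bs f+\e\bs E_0$. Parentheses will denote the $L^2$ product. Since $L\bs E_0=\zeta^2\e\bs E_0$ and $(\bs D,\bs E_0)=0$,
\begin{equation}\label{exactE}
(\bs f,\G^E\bs f)=(\bs f,\bs E_0)-\zeta^2(\bs D,L^{-1}\bs D).
\end{equation}
Put $\eta=\max_j\e_j-1$. The operator $L$ increases with $\e$, and $\nabla\cdot\bs D=0$. In terms of the unitary Fourier transform $\widetilde{\bs D}$, this implies
\begin{equation}\label{bounds}
\int\frac{|\widetilde{\bs D}|^2\,\d^3k}{k^2+(1+\eta)\zeta^2}
\le(\bs D,L^{-1}\bs D)\le
\int\frac{|\widetilde{\bs D}|^2\,\d^3k}{k^2+\zeta^2}.
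\end{equation}
The two bounds have the same limit as $\zeta\to0$. By the Sobolev inequality this limit is at most a constant times $\|\bs D\|^2_{L^{6/5}}$.

To see that this norm is finite, separate variables in spherical coordinates centered on the edge. At large distance $\rho$ the potential is a sum of multipoles $\rho^{-\alpha-1}$ with $\alpha=\lambda,\lambda+1,\dots$. Here $\lambda\ge0$ is an edge exponent \cite{Meixner}, that is, a root of $\tr M=2$ at $\nu=\i\lambda$:
\[
\sin^2\pi\lambda=a\sin^2\lambda(\pi-\theta)+b\sin^2\lambda\theta .
\]
There is no root in $(0,\frac12]$, because $a,b<1$ and $\sin^2x_1+\sin^2x_2\le\sin^2(x_1+x_2)$ for positive $x_1,x_2$ with $x_1+x_2\le\pi/2$. The monopole $\alpha=0$ is absent by neutrality. Hence the root mean square of $\bs D$ on spheres is $O(\rho^{-\alpha-2})$ with $\alpha>\frac12$, and $\bs D\in L^{6/5}$.

For a magnetization $\bs m$ of bounded support, let $\bs A_0\in L^2$ be the static vector potential in the gauge $\nabla\cdot\e\bs A_0=0$. Then
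\begin{multline*}
(\bs m,\G^H\bs m)=(\bs m,\nabla\times\bs A_0)-\zeta^2(\bs A_0,\e\bs A_0)\\
+\zeta^4(\e\bs A_0,L^{-1}\e\bs A_0).
\end{multline*}
The last term is $o(\zeta^2)$, by the upper bound in \eqref{bounds} and dominated convergence. This proves \eqref{low} for smeared kernels, and the same argument covers a plane interface and the bulk.

To remove the smearing we use local regularity \cite{Weber}. For bounded $\zeta$, source-free fields are smooth up to a plane interface from either side, and their derivatives in a ball are bounded by their $L^2$ norm in a larger ball. The quotients $(\G-\G_0)/\zeta^2$ are locally bounded as operators, and they obey the static equations with right-hand sides proportional to $\G$. Applying the estimates in both arguments bounds their derivatives. Thus \eqref{low} holds locally uniformly away from the edge for $\bs r\ne\bs r'$. It also holds at $\bs r=\bs r'$ once the appropriate plane or bulk kernel is subtracted. In particular, by dimensional analysis,
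\begin{equation}\label{Pexp}
\widehat P=\widehat P_0+\beta\,\zeta^2/r+o(\zeta^2/r),\qquad \zeta r\to0,
\end{equation}
where $\beta$ depends only on $\theta$ and the permittivities.

The coefficient $\beta$ can be found without knowing $\G_2$, from the stress near a single plane interface. At distance $s$ from medium $j$, inside medium $i$, the tangential stress at $\delta=0$ is
\[
\sigma_\parallel=-\frac1{8\pi}\int_{\sqrt{\e_i}\zeta}^\infty
(\kappa^2-\e_i\zeta^2)(r_{\rm TM}+r_{\rm TE})\,e^{-2\kappa s}\,\d\kappa .
\]
The Fresnel coefficients are $r_{\rm TM}=(\e_j\kappa-\e_i\kappa_j)/(\e_j\kappa+\e_i\kappa_j)$ and $r_{\rm TE}=(\kappa-\kappa_j)/(\kappa+\kappa_j)$, with $\kappa_j^2=\kappa^2+(\e_j-\e_i)\zeta^2$. Expansion in $\zeta^2/\kappa^2$ gives
\begin{align*}
\sigma_\parallel&=-\frac{\Delta_{ji}}{32\pi s^3}+c_{ij}\frac{\zeta^2}{s}+O(\zeta^3),\\
c_{ij}&=\frac{\Delta_{ji}}{16\pi}\Big[\e_i+\frac{\e_i\e_j}{\e_i+\e_j}+\frac{\e_i+\e_j}{4}\Big].
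\end{align*}
The static terms on the two sides are opposite, as is known \cite{Candelas,KZ}. The next terms are not:
\begin{equation}\label{tension}
c_{ij}+c_{ji}=-\Gamma_{ij}/16\pi .
\end{equation}
Retardation thus gives each interface a tension that grows logarithmically with the width of the layer over which it is collected.

Let $\sigma^{(2)}$ be the coefficient of $\zeta^2$ in the subtracted stress of the wedge at $\delta>0$. It is conserved and homogeneous of degree $-1$ in $(r,\delta)$. We apply the divergence theorem to the annulus $\delta<r<R$ and let $R/\delta\to\infty$. The flux through the inner circle is independent of $\delta$, by homogeneity. On the outer circle $\sigma^{(2)}$ is $O(1/R)$ away from the interfaces. Near each interface it differs from the plane stress by $O(1/R)$, uniformly in $\delta$. The plane stress is purely tangential, is $O(1/\delta)$ for $s\le\delta$, and approaches $c_{ij}/s$ for $s\gg\delta$. Each interface therefore contributes a flux $[c_{ij}+c_{ji}+o(1)]\ln(R/\delta)$, directed along itself away from the edge.

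These fluxes add up to the normal forces on the three interfaces inside the annulus. The pressure on the face is $1/r$ times a bounded function of $\delta/r$ that tends to $\beta$ as $\delta/r\to0$. Its force is thus $[\beta+o(1)]\ln(R/\delta)$. The other two forces are perpendicular to the substrate. Projecting on the direction $\varphi=0$, comparing logarithms and using \eqref{tension}, we arrive at
\begin{equation}\label{beta}
16\pi\beta\sin\theta=\Gamma_{13}-\Gamma_{12}+\Gamma_{23}\cos\theta .
\end{equation}
Related force balances yield Young's law in additive models \cite{Merchant,Snoeijer}. Here scale invariance turns the balance into a pointwise value of the pressure.

It remains to sum \eqref{Pexp} over frequencies. Since $\eta=O(\zeta_n^{-2})$, dominated convergence applies if
\begin{equation}\label{majorant}
|\widehat P-\widehat P_0|\le\mathrm{const}\;\eta^2\zeta^2/r
\end{equation}
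for small $\eta$ and all $\zeta r$. Set $r=1$. One factor $\eta$ is explicit in \eqref{jump}. Also $\overline\G=\G^E(\e-\e_{\rm pl})\G^E_{\rm pl}$ has norm at most $\eta$, because $\|\G^E\|\le1$. For $\zeta\ge1$, source-free fields decay exponentially in $\zeta$ towards the center of a ball, which outweighs the powers of $\zeta$ in the local estimates. Hence $\widehat P$, like $\widehat P_0$, is $O(\eta^2)$. For $\zeta\le1$ we use \eqref{exactE}. The projection on gradients is bounded in $L^{6/5}$ \cite{Stein}, so the Born series for $\bs E_0$ converges there, and $\bs D$ is within $O(\eta)$ of its vacuum value. The bounds in \eqref{bounds} differ by a factor of at most $1+\eta$. Thus $(\bs D,L^{-1}\bs D)$ is within $O(\eta)\|\bs f\|^2$ of its vacuum value, for the wedge and the plane alike, when $\bs f$ is supported in a fixed ball. It follows that $\overline\G-\overline\G_0=O(\eta\zeta^2)$, and local regularity makes this pointwise. This proves \eqref{majorant} and, with \eqref{beta}, the expansion \eqref{main}.

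Formula \eqref{beta} passes two independent checks. First, the $\zeta^2$ term of the retarded Lifshitz pressure in a plane film is
\[
\frac{\zeta^2}{8\pi\ell}\,\frac{(\e_1-\e_3)(\e_2-\e_3)}{\e_1+\e_2}
\Big(\frac{\e_1}{\e_1+\e_3}+\frac{\e_2}{\e_2+\e_3}\Big).
\]
This is identically $\zeta^2(\Gamma_{13}-\Gamma_{12}+\Gamma_{23})/16\pi\ell$, the limit $\theta\to0$ of our result. Second, for $\e_3\to\e_2$ the field reflected by the substrate alone gives $-\zeta^2(\e_3-\e_2)\,p(2+p)/16\pi\ell$ at any angle. This agrees with \eqref{beta}, since $\partial\Gamma_{13}/\partial\e_3=-p(2+p)$.

For a crack, $\e_1=\e_2$, the non-retarded pressure closes the wedge at every angle, and the correction $C_{23}\cot(\theta/2)/r$ always opposes it. For a contact line, our results apply between the molecular scale and $\lambda_e$. They do not cover $r\gtrsim\lambda_e$ or bending of the face, and the macroscopic contact angle is still set by the surface tensions. Within this range, dispersion forces do not necessarily drive the wedge towards $0$ or $\pi$. According to \eqref{Bpos}, a natural place to look for a restoring pressure is a polar liquid on a solid of slightly higher refractive index.

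\end{document}
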